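# Forecasts for an Efficient Observer: The Limits of the Two-Party Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two parties exchange public messages and each outputs a bit. Haitner, Nissim, Omri, Shaltiel and Silbak proved that either the protocol yields key agreement, or an efficient observer can forecast the outputs as independent coins and pass every efficient test. Their forecast has constant error, and both alternatives hold only for infinitely many security parameters. They asked whether these limitations can be removed. We show that no relativizing argument removes any of them. Reducing the error to an inverse polynomial is *equivalent* to deriving infinitely-often key agreement from one-way functions. Making the forecast valid at every large security parameter, even with error $1/4$, is equivalent to deriving it from infinitely-often one-way functions. The versions with vanishing error and with standard key agreement are false relative to oracles.

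## 1 Introduction

Many impossibility results for two-party protocols rest on one fact: given the transcript, the parties' outputs are independent. To use this fact, an observer must compute a posterior. An efficient observer generally cannot, and cryptography exploits the difference. In a key agreement protocol, the outputs look like two copies of one secret coin.

Haitner, Nissim, Omri, Shaltiel and Silbak (2020), henceforth HNOSS, showed that key agreement is essentially the only obstacle. They replace the posterior with an efficient *forecast* that no efficient test can refute. If the forecast says that the outputs are correlated, the parties can agree on a key. Otherwise, the forecast is a *decorrelator*, and it can stand in for the posterior. This dichotomy has been used to show that key agreement is necessary for differentially private XOR, and for constant-round fair coin flipping with small bias (Haitner, Makriyannis and Omri 2018).

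The dichotomy has two limitations. First, the error of the forecast is an arbitrarily small constant, and does not shrink with the security parameter. Second, each alternative holds only infinitely often. HNOSS pose the first as an open problem. They attribute the second to their proof technique, and ask whether the qualifier can be dropped from one of the two alternatives (section 1.1.2 and footnote 3 of their paper).

This paper answers both questions. Any strengthening of the dichotomy is trivially true if key agreement exists, so we cannot expect to refute one outright. We show instead that each strengthening is equivalent to a central open implication in cryptography, or is false relative to an oracle.

**Running Example.** Alice and Bob open a *session* with a dealer. Each privately receives a uniform bit, and the bits agree with probability $2/3$. Each session also has a random *price*. Anyone who spends that much computation learns both bits.

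Suppose that an eavesdropper can afford half of the sessions, and the parties can afford none. She buys what she can, and then ignores the purchases in which the bits differ. Among the sessions that she has not bought or has ignored, all four pairs of bits are equally likely. So the parties have no correlation from which to distill a key. This observation is due to Maurer and Wolf (1999).

A forecaster cannot ignore evidence in this way, because a test can check which sessions were affordable. On the other sessions the bits are correlated, and a forecast of independence is wrong. We will implement the dealer as an oracle, with prices that keep the eavesdropper ahead of the parties.

**Self-Improving Forecasts.** A forecast must also pass tests that use the forecaster as a subroutine. Suppose that the forecaster can solve a puzzle with $\ell+1$ hints. Then a test can solve it with $\ell$ hints, by trying both values of the missing one. To pass this test, the forecaster must manage with $\ell$ hints as well, within its original running time. Repeating the argument removes every hint.

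The difficulty is that each step loses the forecaster's error. With constant error, the argument stops after a few steps. We get around this with a protocol whose output switches sharply from hidden to predictable as the fraction of solvable puzzles crosses a threshold.

**Main Results.** Let $n$ be the security parameter, and abbreviate "infinitely often" to i.o. The table lists the known dichotomy and four ways to strengthen it.

| | Either key agreement | or a decorrelator with | Status |
|---|---|---|---|
| HNOSS | i.o. | any constant error, i.o. | true |
| (A) | i.o. | error $n^{-c}$ for some $c>0$, i.o. | equivalent to: one-way functions imply i.o. key agreement |
| (B) | i.o. | error $1/4$, for all large $n$ | equivalent to: i.o. one-way functions imply i.o. key agreement |
| (C) | i.o. | error $o(1)$, i.o. | false relative to an oracle |
| (D) | for all large $n$ | error $1/25$, i.o. | false relative to an oracle |

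These are theorems 1 through 4. The oracle for (C) also refutes (A) and (B).

Theorems 1 and 2 apply to all forecasts, whether or not they predict independence. In particular, HNOSS show unconditionally that forecasts with constant error exist infinitely often. Theorem 2 shows that every protocol has one for all large $n$ if and only if i.o. one-way functions do not exist.

**Additional Related Work.** Forecasts that pass a family of tests are studied as calibration (Foster and Vohra 1998), multicalibration (Hébert-Johnson et al. 2018), and outcome indistinguishability (Dwork et al. 2021). In the regularity lemma of Trevisan, Tulsiani and Vadhan (2009), the error can be small, but the forecaster is slower than its tests. That paper and Chen, Chung and Liao (2018) give limits on reducing this overhead. Dwork and Tankala (2025) construct forecasters that f000 tests somewhat larger than themselves. We study the demand made by HNOSS: one polynomial-time forecaster, for an efficiently samplable distribution, must pass every polynomial-time test. Haitner, Mazor, Shaltiel and Silbak (2019) remove "infinitely often" from the application to private XOR by a different route, which leaves the dichotomy itself unchanged.

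We borrow several techniques. Theorem 1 uses a next-bit hybrid argument in the style of Yao (1982). Theorem 2 uses hashed preimages (Håstad et al. 1999), the algorithm of Goldreich and Levin (1989), and a boosting argument modeled on the uniform hard-core lemma of Holenstein (2005). Grading inversion problems by hints recalls the time hierarchy of Grigoriev, Hirsch and Pervyshev (2005). Our oracle constructions follow Impagliazzo and Rudich (1989), and use the eavesdropper of Barak and Mahmoody (2009).

**Organization.** Section 2 defines protocols and forecasts. Sections 3 and 4 prove the two equivalences. Section 5 turns the running example into an oracle, and sections 6 and 7 use it to refute (C) and (D). Section 8 concludes. Appendix A contains a lemma on shared queries, and appendix B contains the remaining proofs.

## 2 Protocols and Forecasts

As in HNOSS, algorithms are uniform, and *efficient* means probabilistic polynomial time. A *protocol* consists of two efficient parties with independent coins and common input $1^n$. It produces a transcript $T$ and output bits $X$ and $Y$. Algorithms that examine a protocol also receive $1^n$, which we usually suppress. A *test* is an efficient algorithm with a binary output. Throughout, $N$ denotes an infinite set of security parameters.

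**Definition 1 (Simulator).** A *simulator* is an efficient algorithm that maps $T$ to a pair $(X',Y')$. It has *error $\rho$ on $N$* if, for every test $D$ and all sufficiently large $n\in N$,
$$\big|\Pr[D(X,Y,T)=1]-\Pr[D(X',Y',T)=1]\big|\le\rho(n).$$
The left-hand side is the *advantage* of $D$.

**Definition 2 (Decorrelator).** A *decorrelator* is a deterministic polynomial-time algorithm that maps $T$ and a uniform string $\omega$ to two numbers $p,q\in[0,1]$, written in binary. The bits $X'$ and $Y'$ are then drawn independently with means $p$ and $q$. Error is defined as above, except that the test also receives $\omega$.

Every decorrelator gives a simulator with the same error.

**Definition 3 (Key Agreement).** A protocol is a *key agreement on $N$* if, for $n\in N$, the probability that $X\ne Y$ is negligible, and every efficient algorithm guesses $X$ from $T$ with negligible advantage over $1/2$. It is *standard* if $N=\mathbb N$, and *i.o.* if $N$ is some infinite set.

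A polynomial-time function $f$ is *one-way* if, for every efficient algorithm and every $c$, the probability of inverting $f$ on a uniform $\lambda$-bit input is below $\lambda^{-c}$ for all large $\lambda$. It is *i.o. one-way* if the same holds with "for infinitely many $\lambda$".

The theorem of HNOSS implies the following. If there is no i.o. key agreement, then every protocol has, for each constant $\rho>0$, a decorrelator with error $\rho$ on some $N$. The four strengthenings are:

- **(A)** Either i.o. key agreement exists, or every protocol has a decorrelator with error $n^{-c}$ on some $N$, for some $c>0$.
- **(B)** Either i.o. key agreement exists, or every protocol has a decorrelator with error $1/4$ on $\mathbb N$.
- **(C)** Either i.o. key agreement exists, or every protocol has a decorrelator with error $o(1)$ on some $N$.
- **(D)** Either standard key agreement exists, or every protocol has a decorrelator with error $1/25$ on some $N$.

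We do not require that the key agreement be built from the given protocol. This only makes the statements harder to refute.

Without one-way functions, an observer can approximate the true posterior. This supplies the easy direction of both equivalences.

**Lemma 1.** *If one-way functions do not exist, then every protocol has, for every $c>0$, a decorrelator with error $n^{-c}$ on some $N$. If i.o. one-way functions do not exist, then we can take $N=\mathbb N$.*

## 3 Forecasts with Small Error

Our first result is a warmup. It shows self-improvement in its simplest form.

**Construction 1.** Fix a polynomial-time function $f$.

- Alice chooses a level $k\in\{1,\dots,n\}$, where each $k<n$ has probability $2^{-k}$. Let $\lambda$ be the least power of two that is at least $n^{1/k}$.
- She chooses $x\in\{0,1\}^\lambda$ and $j\in\{1,\dots,\lambda\}$ uniformly.
- She sends $(k,j,f(x),x_1,\dots,x_{j-1})$ and outputs $X=x_j$. Bob outputs $0$.

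A simulator for this protocol extends a partial preimage by one bit. A test can call it repeatedly to complete the preimage, and then check the result.

**Theorem 1.** *If $f$ is one-way, then construction 1 has no simulator with error $n^{-c}$ on $N$, for any $c>0$ and any $N$. Consequently, (A) holds if and only if one-way functions imply i.o. key agreement.*

*Proof.* Fix a simulator, a constant $c>0$, and a level $k>1/c$. Suppose we are given $f(x)$ and the first $j$ bits of $x$. Fill in the remaining bits one at a time, using the simulator's first output at level $k$. Let $a_j$ be the probability that the result is a preimage of $f(x)$.

Clearly $a_\lambda=1$. Also $a_0\le1/2$ for all large $n$. Otherwise, we could invert $f$ for infinitely many $\lambda$, by trying each of the at most $\lambda^k$ values of $n$ that correspond to $\lambda$.

The test rejects unless the level is $k$. At level $k$, it appends the given bit to the prefix in $T$, fills in the rest, and accepts if it obtains a preimage. Given the level and $j$, it accepts the real bit with probability $a_j$ and the simulated bit with probability $a_{j-1}$. For large $n$, its advantage is
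$$\frac{2^{-k}}{\lambda}\sum_{j=1}^{\lambda}(a_j-a_{j-1})\ \ge\ 2^{-k-2}\,n^{-1/k}\ >\ n^{-c}.$$

So if (A) holds and one-way functions exist, then i.o. key agreement exists. Conversely, suppose that one-way functions imply i.o. key agreement. If they exist, the first alternative of (A) holds. If they do not, lemma 1 gives the second. ∎

**Remark 1.** The constant errors in the theorem of HNOSS are consistent with this result, since the advantage above tends to zero. Constant errors require a different protocol.

## 4 Forecasts at Every Length

Statement (B) permits a large error, but requires the forecast to work for all large $n$. We can therefore use $n$ to specify the number of hints.

All vectors and matrices in this section are over $\mathbb F_2$. Fix a polynomial-time function $f$. A *puzzle of type $(\lambda,\ell)$* is a triple
$$y=(f(x),\,M,\,Mx),$$
where $x\in\{0,1\}^\lambda$ and the $\ell\times\lambda$ matrix $M$ are uniform. A *solution* is any $x'\in\{0,1\}^\lambda$ consistent with $y$. It is *wrong* if $x'\ne x$. A *solver* is an algorithm that outputs either a solution or $\bot$. Its *failure rate* is the probability that it outputs $\bot$.

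**Construction 2.** Write $n=\lambda^2+\ell$ with $0\le\ell\le2\lambda$. Set
$$w=\lambda^2,\qquad m=16\lambda^3,\qquad r_\ell=(8\lambda-4\ell+2)\,w.$$

- Alice samples $m$ independent puzzles $y_i$ of type $(\lambda,\ell)$, from strings $x_i$. She samples uniform $u_i\in\{0,1\}^\lambda$ and sets $b_i=\langle u_i,x_i\rangle$.
- She samples a uniform $r_\ell\times m$ matrix $K$ and a uniform $v\in\{0,1\}^m$.
- She sends $(y_i,u_i)_{i\le m}$, $K$, $Kb$, and $v$. She outputs $X=\langle v,b\rangle$. Bob outputs $0$.

We describe the reasoning before stating the theorem. The transcript contains $r_\ell$ linear equations in the bits $b_i$. An observer who leaves somewhat fewer than $r_\ell$ puzzles unsolved can recover every bit, and hence $X$. To an observer who leaves somewhat more unsolved, $X$ looks uniform. So even a mediocre prediction of $X$ pins down the failure rate with high precision.

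**Lemma 2.** *For every efficient predictor $P$, there is an efficient algorithm $\mathrm{Build}(1^\lambda,\ell)$ that outputs a deterministic solver for type $(\lambda,\ell)$, in the form of a circuit. For all large $\lambda$ and all $\ell\le2\lambda$, it has the following property. If $\Pr[P(T)=X]\ge2/3$ at $n=\lambda^2+\ell$, then with probability at least $0.99$ the solver has failure rate at most $(r_\ell+2w)/m$.*

Removing one hint will raise the failure rate by only $4w/m=1/(4\lambda)$, although the simulator has constant error. After all $2\lambda$ hints are gone, half of the puzzles are still being solved.

One complication remains. Since $f$ need not be injective, a solver may return a wrong solution, which would corrupt the equations. The next lemma shows that wrong solutions also lead to inversion.

**Lemma 3.** *Suppose that a randomized solver returns a wrong solution with probability $\beta$. Run it on $(f(x),M,z)$, where $z\in\{0,1\}^\ell$ is uniform. Then it returns a preimage of $f(x)$ with probability at least $\beta^3/12$.*

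**Theorem 2.** *If $f$ is i.o. one-way, then construction 2 has no simulator with error $1/4$ on $\mathbb N$. Consequently, (B) holds if and only if i.o. one-way functions imply i.o. key agreement.*

*Proof.* Suppose that such a simulator exists. Let $P$ be its first output, and let $\mathrm{Build}$ be given by lemma 2. We define three algorithms.

- The solver $S_\ell$ handles type $(\lambda,\ell)$. For $\ell=2\lambda$, it uses Gaussian elimination, and fails only when $M$ has rank below $\lambda$. This has probability at most $2^{-\lambda}$. For $\ell<2\lambda$, it has a setup phase in which it runs $\mathrm{Build}(1^\lambda,\ell+1)$. Given a puzzle, it appends a fresh uniform row to $M$, and runs the built solver with both values of the extra hint.
- The inverter receives $f(x)$. For each $\ell\le2\lambda$, it runs $S_\ell$ on $(f(x),M,z)$ with uniform $M$ and $z$.
- The test sets up $S_\ell$ once and runs it on each puzzle in $T$. It computes $b_i$ for the solved puzzles, and solves for the other bits using $Kb$. This gives a guess for $X$, which is arbitrary if the linear system has no unique solution. The test accepts if its guess equals the bit that it was given.

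Call $\lambda$ *hard* if the inverter succeeds with probability below $(100m)^{-3}/12$. Since $f$ is i.o. one-way, there are infinitely many hard $\lambda$. Fix a large one. We show by downward induction on $\ell$ that
$$\text{with probability at least }0.99\text{ over its setup, }S_\ell\text{ has failure rate at most }(r_\ell-2w)/m+2^{-\lambda}. \tag{1}$$
This holds for $\ell=2\lambda$, since $r_{2\lambda}=2w$.

Assume (1) for some $\ell\ge1$. The test guesses $X$ correctly unless one of four events occurs.

1. The setup is bad. This has probability at most $0.01$.
2. Some puzzle receives a wrong solution. By lemma 3 and hardness, this has probability at most $m\cdot\frac1{100m}=0.01$.
3. The setup is good, but more than $r_\ell-w$ puzzles are unsolved. By Hoeffding's inequality, this has probability at most $\exp(-2(w-m2^{-\lambda})^2/m)=o(1)$.
4. At most $r_\ell-w$ puzzles are unsolved, but their columns in $K$ are linearly dependent. The solver does not see $K$, so this has probability at most $2^{-w}$.

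Thus the test accepts the real bit with probability at least $0.97$. Since $n\ge\lambda^2$ is large, it accepts the simulated bit with probability at least $0.72$. Its guess depends only on $T$ and its own coins, so
$$\Pr[P(T)=X]\ \ge\ 0.72-0.03\ >\ 2/3.$$
By lemma 2, with probability at least $0.99$, the solver $\mathrm{Build}(1^\lambda,\ell)$ has failure rate at most
$$(r_\ell+2w)/m=(r_{\ell-1}-2w)/m.$$
One of the two extensions tried by $S_{\ell-1}$ is a correctly distributed puzzle of type $(\lambda,\ell)$. So $S_{\ell-1}$ fails no more often. This proves (1) for $\ell-1$.

Finally, take $\ell=0$. A puzzle is now just $f(x)$, and $(r_0-2w)/m=1/2$. By (1), the inverter succeeds with probability at least $0.49$. This contradicts hardness.

The equivalence follows from lemma 1, as in theorem 1. ∎

**Remark 2.** Together with lemma 1, theorem 2 gives a gap result. If every protocol has a simulator with error $1/4$ on $\mathbb N$, then every protocol has a decorrelator with any inverse-polynomial error on $\mathbb N$. The proofs of lemmas 1–3 and theorems 1–2 relativize.

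## 5 Sessions with a Price

In the last two sections, the forecaster failed because one output was hard to predict. We now return to the running example, where the problem is the correlation between the outputs.

The oracle has two parameters for each length $\lambda\ge2$. The first is a rational number $\theta_\lambda\in[1/2,1)$, computable in time polynomial in $\lambda$. The second is a distribution of prices on $\mathbb N\cup\{\infty\}$. Define a distribution on pairs of bits by
$$\mu_\lambda(0,0)=\mu_\lambda(1,1)=\frac{1}{2(1+\theta_\lambda)},\qquad \mu_\lambda(0,1)=\mu_\lambda(1,0)=\frac{\theta_\lambda}{2(1+\theta_\lambda)}.$$
The bits are uniform, with correlation $c_\lambda=(1-\theta_\lambda)/(1+\theta_\lambda)$. The running example has $\theta_\lambda=1/2$ and $c_\lambda=1/3$.

**Definition 4 (Session Oracle).** For each $\lambda$, let $H:\{0,1\}^\lambda\to\{0,1\}^{3\lambda}$ be a uniformly random function. A *session* of length $\lambda$ is a pair $\sigma$ of $3\lambda$-bit strings. Its *record* consists of bits $(X_\sigma,Y_\sigma)\sim\mu_\lambda$ and a price $P_\sigma$. The function $H$, the pairs of bits, and the prices are mutually independent. The oracle decides a PSPACE-complete language and answers four other kinds of query.

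- $\mathrm{Hash}(x)$ returns $H(x)$.
- $\mathrm{Left}(x,h')$ returns $X_\sigma$, where $\sigma=(H(x),h')$.
- $\mathrm{Right}(h,x')$ returns $Y_\sigma$, where $\sigma=(h,H(x'))$.
- $\mathrm{Buy}(\sigma,1^m)$ returns $(X_\sigma,Y_\sigma)$ if $P_\sigma\le m$, and $\bot$ otherwise.

The *offer* $m$ is written in unary, so an algorithm cannot offer more than its running time.

**Construction 3.** Alice and Bob choose uniform $x,x'\in\{0,1\}^n$ and exchange $H(x)$ and $H(x')$. The transcript is a session $\sigma$. They obtain their outputs $X_\sigma$ and $Y_\sigma$ from Left and Right.

Our first proposition says that no decorrelator can account for the sessions that it cannot afford.

**Proposition 1.** *The following holds with probability one over the session oracle. For every decorrelator for construction 3 that runs in time $n^a$, there is a test whose advantage, for all large $n$, is at least*
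$$\underbrace{\Pr[P>n^a]}_{\text{unaffordable sessions}}\cdot\underbrace{c_n/4}_{\text{distance from independence}}-\ 2^{1-n/3},$$
*where $P$ is the price of a session of length $n$.*

Our second proposition rules out key agreement. It must cover arbitrary uses of the oracle. For example, the parties may buy sessions, share their secret strings, or try to open sessions that the eavesdropper does not notice. We need a condition under which the eavesdropper can outspend them.

**Definition 5 (Covered Budget).** A budget $t=n^a$ is *covered on $N$* if the following holds for all $n\in N$ and all $\lambda$ with $\log_2n<\lambda\le t$. There is an integer $t_\lambda\in(t,t^2]$ such that the price $P$ at length $\lambda$ satisfies
$$\Pr[P>t_\lambda]=\theta_\lambda\Pr[P>t].$$
We also require that, on $N$, the number $t_\lambda$ and the rational probabilities $\Pr[P=j]$ for $j\le t_\lambda$ are computable in time polynomial in $n$.

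To see why this condition helps, call a session *exposed* if $P_\sigma\le t$, or if $P_\sigma\le t_\lambda$ and $X_\sigma=Y_\sigma$. The eavesdropper can recognize the exposed sessions and learn their bits. The parties can buy only exposed sessions. Among the unexposed sessions, the weight of each equal pair has been multiplied by $\theta_\lambda$, so the two bits are independent and uniform. Each bit can then be regarded as a private random value, attached to the string that unlocks it. This reduces the oracle to a table of independent entries, against which key agreement is known to be impossible.

**Proposition 2.** *Suppose that, for each $a$, the budget $n^a$ is covered on a set $N_a$. The following holds with probability one over the session oracle. For every protocol there is an $a$ such that the protocol is not a key agreement on any infinite subset of $N_a$.*

## 6 An Oracle against Vanishing Error

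To rule out i.o. key agreement, every budget must be covered at every length. To defeat decorrelators, every budget must leave a constant fraction of sessions unaffordable. Geometric price tiers do both.

**Theorem 3.** *There is an oracle relative to which i.o. key agreement does not exist, and every decorrelator for construction 3 is distinguished with some positive constant advantage for all large $n$. Relative to this oracle, (A), (B), and (C) are false.*

*Proof.* Let $\theta_\lambda=1/2$. At length $\lambda$, let the price be $\lambda^L$, where $L\ge1$ is an integer with $\Pr[L>k]=\theta_\lambda^k$.

Consider a budget $t$ and a length $\lambda\le t$. Let $k=\lfloor\log_\lambda t\rfloor$ and $t_\lambda=\lambda^{k+1}$. Then $t<t_\lambda\le t^2$, while $\Pr[P>t]=\theta_\lambda^k$ and $\Pr[P>t_\lambda]=\theta_\lambda^{k+1}$. So every budget is covered on $\{n:n\ge2\}$. By proposition 2, there is no i.o. key agreement.

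At length $n$, we have $\Pr[P>n^a]=2^{-a}$. By proposition 1, a decorrelator with running time $n^a$ is distinguished with advantage $2^{-a}/12-o(1)$. This refutes (C), and therefore (A).

By lemma 1, one-way functions exist relative to this oracle. Theorem 2 then refutes (B). ∎

**Remark 3.** The same price tiers work for any sequence $\theta_\lambda$. Take $\theta_\lambda=1-1/\lceil\log_2(2\lambda)\rceil$. Then any efficient observer can afford only an $O(1/\log n)$ fraction of the sessions. On all other sessions, the bits retain their correlation of order $1/\log n$. Even so, there is no i.o. key agreement.

## 7 An Oracle against Standard Key Agreement

To refute (D), decorrelators must fail at every large length. In exchange, we need only break each key agreement protocol at infinitely many lengths. So we make half of the sessions unaffordable to everyone. We price the other half against one polynomial budget at a time.

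**Theorem 4.** *There is an oracle relative to which standard key agreement does not exist, and construction 3 has no decorrelator with error $1/25$ on any $N$. Relative to this oracle, (D) is false.*

*Proof.* Let $\theta_\lambda=1/2$. Let $a_1,a_2,\dots$ be a sequence in which every positive integer appears infinitely often. Choose $2\le n_1<n_2<\cdots$ growing fast enough that the intervals $(\log_2n_i,\ n_i^{a_i}]$ are disjoint.

If $\lambda$ lies in the $i$th interval, the price is $n_i^{2a_i}$ or $\infty$, each with probability $1/2$. At all other lengths, the price is $\infty$.

The budget $t=n^a$ is covered on the infinite set $N_a=\{n_i:a_i=a\}$, with $t_\lambda=t^2$. Indeed, for $n\in N_a$, every relevant price is $t^2$ or $\infty$ with equal probability. By proposition 2, there is no standard key agreement.

At every length, $\Pr[P=\infty]\ge1/2$. By proposition 1, every decorrelator is distinguished with advantage at least $1/24-o(1)$. ∎

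**Remark 4.** Theorems 3 and 4 address the two occurrences of "infinitely often" in the dichotomy. A relativizing proof must keep both.

## 8 Conclusion

In the absence of key agreement, efficient forecasts can stand in for the posterior of a two-party protocol. We showed that the known limitations of this substitution cannot be removed by relativizing arguments. For two of them, any proof at all would construct key agreement from one-way functions. Two qualifications are in order.

1. Theorems 3 and 4 are oracle separations. They do not exclude non-relativizing proofs of (C) or (D).
2. We use the definitions of HNOSS, in which a test may run longer than the decorrelator and sees its coins. Weaker notions may allow smaller error. For instance, the eavesdropper in section 5 restores independence by discarding information.

**Further Work.** We do not know whether (C), like (A), is equivalent to deriving i.o. key agreement from an arbitrary one-way function. Construction 2 uses the security parameter to locate the puzzles that are just beyond a forecaster's reach. A counterexample to (C) would have to locate them at every length. It is also open whether, absent key agreement, some efficient and possibly lossy summary of the transcript always makes the outputs independent up to inverse-polynomial error.

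## Appendix A: Finding Shared Queries

The following lemma is a version of the theorem of Barak and Mahmoody (2009). We include a proof because our table entries are not identically distributed.

**Lemma 4.** *Consider a finite table of independent random cells, each with a finite range. Two parties interact for $Q$ rounds. In each round, one party reads at most one cell and then sends a possibly empty message. For every $\varepsilon\in(0,1)$, there is an eavesdropper who sees the transcript, reads at most $8Q^2/\varepsilon^2$ cells, and with probability at least $1-\varepsilon$ reads every cell that both parties read.*

*Proof.* Let $\eta=\varepsilon/(4Q)$. The eavesdropper's *state* consists of the transcript so far and the cells that she has read, with their values. Call the other cells *private*. Two views are *disjoint* if no private cell was read in both. Let $G_s$ be the distribution of the parties' views, given state $s$ and given that they are disjoint.

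After each round, the eavesdropper proceeds as follows. While some private cell has $G_s$-probability above $\eta$ of having been read by a party, she reads the first such cell and updates $s$. She halts if $G_s$ is undefined. For now, we do not limit her reads. Her own reads never destroy disjointness.

The eavesdropper is deterministic, so a pair of views is consistent with $s$ exactly when each view is. Since the cells are independent, there are functions $\alpha$ and $\beta$ such that $G_s(u,v)=\alpha(u)\beta(v)$ for all disjoint pairs $(u,v)$.

*Disjointness is rarely lost.* Fix the state $s$ at the start of a round, and suppose that Alice is active. Her next cell $z(u)$ is a function of her view $u$. Draw $(u,v)$ and $(u',v')$ independently from $G_s$. Let $C$ be the event that all four views are pairwise disjoint.

The pair $(u,v)$ contains at most $Q$ cells, so $\Pr[C\mid u,v]\ge1-Q\eta\ge1/2$. Swapping $v$ with $v'$ preserves $C$, and preserves probabilities within $C$. Hence
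$$\tfrac12\Pr[z(u)\text{ is private and read in }v]\ \le\ \Pr[C,\ z(u)\text{ is private and read in }v']\ \le\ \eta.$$
The same holds when Bob is active. Over $Q$ rounds, disjointness is lost with probability at most $2Q\eta=\varepsilon/2$.

*The eavesdropper reads few cells.* Let $E_j$ be the event that she makes a $j$th read and the views are disjoint just before it. Given $E_j$, a party has read that cell with probability above $\eta$. The parties read at most $Q$ cells, so $\sum_j\Pr[E_j]\le Q/\eta$. By Markov's inequality, the probability that the views always remain disjoint and she makes more than $2Q/(\eta\varepsilon)=8Q^2/\varepsilon^2$ reads is at most $\varepsilon/2$. Stopping her at that limit proves the lemma. ∎

## Appendix B: Omitted Proofs

### B.1 Proof of Lemma 1

We use the theorem of Impagliazzo and Luby (1989). Let $g(1^n,r)$ be computable in polynomial time, where $r$ is a uniform string of polynomial length, and let $d>0$. If one-way functions do not exist, there is an efficient algorithm $\mathrm{Inv}$ such that $(r,g(r))$ and $(\mathrm{Inv}(g(r)),g(r))$ are within statistical distance $n^{-d}$ for infinitely many $n$. If i.o. one-way functions do not exist, this holds for all large $n$.

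Let $g$ map the parties' coins to the transcript, and let $d=c+1$. The decorrelator runs $\mathrm{Inv}(T)$ independently $s$ times, where $s$ is the least power of two with $s\ge n^{2d}$. It takes the coins for these runs from $\omega$. It outputs the fractions $p$ and $q$ of runs in which the returned coins give $X=1$ and $Y=1$, respectively.

Let $p^*=\Pr[X=1\mid T]$ and $q^*=\Pr[Y=1\mid T]$. On the lengths where $\mathrm{Inv}$ works,
$$\mathbb E|p-p^*|\le n^{-d}+s^{-1/2}\le2n^{-d},$$
and likewise for $q$. Given $(T,\omega)$, the real outputs are independent with means $p^*$ and $q^*$. So the real and forecast experiments are within statistical distance $4n^{-d}\le n^{-c}$ for large $n$. ∎

### B.2 Proof of Lemma 2

We use the theorem of Goldreich and Levin (1989) in the following form. For $G:\{0,1\}^\lambda\to\{-1,0,1\}$, let $\widehat G(x)=\mathbb E_u[G(u)(-1)^{\langle u,x\rangle}]$. Given access to $G$, one can compute in time $\mathrm{poly}(\lambda/\eta)$ a list that, with probability at least $1/2$, contains every $x$ with $\widehat G(x)\ge\eta$.

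Write $r=r_\ell$. The algorithm Build maintains a list of deterministic solvers, called components. Its current solver $A$ runs all of them and returns any solution found. Initially the list is empty. We first show how to improve $A$ when its failure rate exceeds $(r+2w)/m$.

**Hybrids.** Let $U$ be the set of positions $i$ where $A(y_i)=\bot$. In hybrid $j$, we replace $b_i$ by a fresh uniform bit for each $i\in U$ with $i\le j$. We then compute $Kb$ and $X$ from the modified vector. Hybrid $0$ is the real protocol, where $P$ is correct with probability at least $2/3$.

By Hoeffding's inequality, $|U|\ge r+w$ except with probability $\exp(-2w^2/m)=e^{-\lambda/8}$. In that case, except with probability $2^{-w}$, the restriction of $v$ to $U$ lies outside the row space of the restriction of $K$ to $U$. Then in hybrid $m$, the bit $X$ is uniform given the transcript. So for large $\lambda$, the predictor is correct in hybrid $m$ with probability at most $7/12$.

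It follows that, for some $j$, its success probability drops by at least $1/(12m)$ from hybrid $j-1$ to hybrid $j$.

**A new component.** A *context* for position $j$ consists of $K$, $v$, the coins of $P$, and the triples $(y_i,u_i,b_i)$ for $i\ne j$, all distributed as in hybrid $j$. A context can be sampled efficiently using $A$.

Fix a context. Let $s(y,u,b)\in\{0,1\}$ indicate whether $P$ is correct when position $j$ is filled with $(y,u,b)$. Define $G_y(u)=s(y,u,0)-s(y,u,1)$. This can be computed without knowing a solution to $y$. For a puzzle $y$ generated from $x$,
$$s(y,u,\langle u,x\rangle)-\tfrac12\big(s(y,u,0)+s(y,u,1)\big)=\tfrac12\,G_y(u)(-1)^{\langle u,x\rangle}.$$
Therefore the drop at position $j$ gives
$$\mathbb E\big[\mathbf 1(A(y)=\bot)\,\widehat G_y(x)\big]\ge\frac1{6m}.$$
Let $\eta=1/(12m)$. Since $\widehat G_y(x)\le1$, there is probability at least $\eta$, over the context and the puzzle, that $A(y)=\bot$ and $\widehat G_y(x)\ge\eta$.

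A component stores a context and coins for the Goldreich–Levin algorithm. On input $y$, it runs that algorithm on $G_y$ and returns any solution in the list. Adding a random component for position $j$ lowers the failure rate by at least $\eta/2=1/(24m)$ in expectation.

**Iteration.** In each step, Build adds one random component for every position $j$. It runs for $J=2400m$ steps. A component stores its context and never calls $A$, so the total size and running time are polynomial.

The failure rate never increases. Let $\delta$ be the probability that it still exceeds $(r+2w)/m$ at the end. Then each step lowers it by at least $\delta/(24m)$ in expectation. Hence $J\delta/(24m)\le1$, and $\delta\le0.01$. ∎

### B.3 Proof of Lemma 3

Assume $\beta>0$. Let $k$ be the number of $\lambda$-bit preimages of $f(x)$. Call the image *small* if $k\le\beta2^{\ell-1}$, and *large* otherwise.

Given a small image, a wrong solution exists with probability at most $k2^{-\ell}\le\beta/2$. So there is probability at least $\beta/2$ that the image is large and the solver returns a preimage.

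Fix a large image. Let $R$ be the density of $(M,Mx)$ with respect to the uniform distribution of $(M,z)$. For independent uniform preimages $x$ and $x'$,
$$\mathbb E_{M,z}[R^2]=2^\ell\Pr[Mx=Mx']\le1+2^\ell/k\le3/\beta.$$
Let $\gamma$ be the probability that the solver returns a preimage on input $(f(x),M,z)$. By the Cauchy–Schwarz inequality, $\beta/2\le\sqrt{3\gamma/\beta}$. Hence $\gamma\ge\beta^3/12$. ∎

### B.4 Proof of Proposition 1

Let $m=n^a$, and let $\sigma$ be the session in an execution of construction 3. Define a preliminary test $D_0$. On input $(b,b',\sigma,\omega)$, it runs the decorrelator to obtain a product distribution $\nu$. It accepts if $\mu_n(b,b')>\nu(b,b')$. All offers made by $D_0$ are at most $m$. The final test accepts if $D_0$ accepts and $\mathrm{Buy}(\sigma,1^m)=\bot$.

Define
$$W=\mathbf 1(P_\sigma>m)\Big(D_0(X_\sigma,Y_\sigma,\sigma,\omega)-\sum_{b,b'}\mu_n(b,b')\,D_0(b,b',\sigma,\omega)\Big).$$
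For a fixed oracle $O$, the final test accepts the real bits more often than the forecast bits by exactly
$$\mathbb E[W\mid O]+\mathbb E\big[\mathbf 1(P_\sigma>m)\,d_{\mathrm{TV}}(\mu_n,\nu)\mid O\big]. \tag{2}$$

**The second term.** Write the bits as signs, and let $u$ and $v$ be their means under $\nu$. Comparing the means of the first sign and of the product of the signs gives
$$d_{\mathrm{TV}}(\mu_n,\nu)\ge\tfrac12\max\{|u|,\,|c_n-uv|\}\ge\tfrac12\max\{|u|,\,c_n-|u|\}\ge c_n/4.$$
The random variable $\Pr[P_\sigma>m\mid O]$ has mean $\Pr[P>m]$. Its variance is at most the probability that two independent executions produce the same session, which is $O(2^{-n})$.

**The first term.** Take two independent executions on the same random oracle, with sessions $\sigma_1,\sigma_2$ and variables $W_1,W_2$. Then $\mathbb E_O[\mathbb E[W\mid O]^2]=\mathbb E[W_1W_2]$.

Consider also *censored* runs of the decorrelator on both transcripts, in which every Left, Right, or Buy query about $\sigma_1$ is answered with $\bot$. Let $W_1^*,W_2^*$ be defined from these runs. Let $F$ be the event that $\sigma_1=\sigma_2$, or that a censored run makes a Left or Right query about $\sigma_1$.

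Such a query contains an $H$-preimage of one of the two strings in $\sigma_1$. The censored runs can be simulated from the transcripts with polynomially many queries to $H$. An algorithm with $k$ queries inverts a random function on a uniform $n$-bit input with probability $O((k+1)2^{-n})$. So $\Pr[F]\le\mathrm{poly}(n)\,2^{-n}$.

Outside $F$, we have $W_1W_2=W_1^*W_2^*$. Indeed, if $P_{\sigma_1}\le m$ then both sides vanish, and otherwise the real and censored runs coincide. Now condition on everything except the record of $\sigma_1$. This determines whether $F$ occurs. Outside $F$, it also determines $W_2^*$, while $W_1^*$ has mean zero because the bits are independent of the price. Therefore
$$\mathbb E[W_1W_2]\le\Pr[F]\le\mathrm{poly}(n)\,2^{-n}.$$

**Fixing the oracle.** Apply Chebyshev's inequality and the Borel–Cantelli lemma. With probability one, for all large $n$,
$$|\mathbb E[W\mid O]|\le2^{-n/3}\quad\text{and}\quad\Pr[P_\sigma>m\mid O]\ge\Pr[P>m]-2^{-n/3}.$$
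Substituting into (2) gives the stated bound. There are countably many clocked decorrelators, so the bound holds for all of them simultaneously. ∎

### B.5 Proof of Proposition 2

Fix a clocked protocol $\pi$. Let $\Pi$ run $\pi$ independently $n$ times, so that the parties obtain strings $k_A,k_B\in\{0,1\}^n$. At the end, Alice queries $\mathrm{Hash}(k_A)$ and Bob queries $\mathrm{Hash}(k_B)$. Choose $a$ so that $t=n^a$ bounds the total running time of $\Pi$. Consider a large $n\in N_a$.

**Short lengths.** Let $\lambda_0=\lceil3\log_2n\rceil$. The eavesdropper begins by making every Hash, Left, Right, and Buy query at lengths $\lambda\le\lambda_0$, with offers up to $t$. There are polynomially many. We condition on the answers, which are independent of the longer lengths.

**Cells.** For $\lambda_0<\lambda\le t$, define a table with four kinds of cell.

- For each $x$, the value $H(x)$.
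- For each session $\sigma$, a value $Z_\sigma$. It equals $(P_\sigma,X_\sigma,Y_\sigma)$ if $\sigma$ is exposed, and $\bot$ otherwise.
- For each $(x,h')$, a bit $A_{x,h'}$. Let $\sigma=(H(x),h')$. The bit equals $X_\sigma$ if $Z_\sigma=\bot$, and is a fresh uniform bit otherwise.
- For each $(h,x')$, a bit $B_{h,x'}$, defined symmetrically from $Y_\sigma$.

Each query of the parties at these lengths can be answered by reading at most three cells. For $\mathrm{Left}(x,h')$, we read $H(x)$, $Z_\sigma$, and $A_{x,h'}$. Right is symmetric. A Buy query has offer at most $t$, so its answer is determined by $Z_\sigma$.

Conversely, the eavesdropper can read any cell in polynomial time. She computes $Z_\sigma$ by making all offers up to $t_\lambda\le t^2$. She obtains the other cells from Hash, Left, and Right, supplying and remembering the fresh bits herself.

**Independence.** Since the budget is covered, every pair $(b,b')$ satisfies
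$$\Pr[Z_\sigma=\bot,\ X_\sigma=b,\ Y_\sigma=b']=\frac{\theta_\lambda\Pr[P>t]}{2(1+\theta_\lambda)}.$$
For equal bits, the factor $\theta_\lambda$ comes from the price. For unequal bits, it comes from $\mu_\lambda$. So given $Z_\sigma=\bot$, the two bits are independent and uniform.

Suppose that $H$ is injective at every length in $(\lambda_0,t]$. Then distinct $A$-cells refer to distinct sessions, and so do distinct $B$-cells. Hence, given $H$ and all the values $Z_\sigma$, the $A$-cells and $B$-cells are independent uniform bits. Injectivity fails with probability at most $\sum_{\lambda>\lambda_0}2^{-\lambda}\le n^{-3}$. So the table is within statistical distance $n^{-3}$ of a table of independent cells.

**The attack.** Pad each turn of $\Pi$ with empty messages, so that it occupies exactly $3t$ rounds with at most one read each. Apply lemma 4 to the independent table, with $Q=O(t^2)$ and $\varepsilon=n^{-2}$. The resulting eavesdropper reads polynomially many cells.

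Her conditional probabilities are ratios of sums over views of polynomial length. The weights are rational, and are computable by definition 5. So she can make her decisions using the PSPACE oracle.

If $k_A=k_B$, then both parties read the cell $H(k_A)$. Let the eavesdropper output the list of all $x$ for which she read $H(x)$. Over the real oracle and all coins,
$$\Pr[k_A=k_B\text{ and }k_A\text{ is not in the list}]\le n^{-2}+n^{-3}\le2n^{-2}.$$

**Fixing the oracle.** By Markov's inequality, this probability exceeds $1/2$ for at most a $4n^{-2}$ fraction of oracles. By the Borel–Cantelli lemma, with probability one it is at most $1/2$ for all large $n\in N_a$. This holds simultaneously for the countably many protocols $\pi$.

Fix such an oracle, and suppose that $\pi$ is a key agreement on an infinite set $N\subseteq N_a$. Then $k_A=k_B$ with probability $1-o(1)$ on $N$. So the list contains $k_A$ with probability at least $1/3$ for all large $n\in N$.

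On the other hand, secrecy and a hybrid argument over the $n$ executions show that, on $N$, the string $k_A$ is indistinguishable from uniform given the transcript. An efficiently computed list therefore contains it with negligible probability. This is a contradiction. ∎
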